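\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Calogero type bounds via a Faber--Krahn inequality]
{Calogero type bounds in two dimensions via a Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laptev, Read and Schimmer proved that a planar Schr\"odinger operator with
non-integer Aharonov--Bohm flux has at most $C\int V$ negative eigenvalues if
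the potential $V$ is non-increasing along rays. We give a short, self-contained
proof. It rests on a Faber--Krahn type inequality that is linear in $V$, and
therefore only has to be checked on a line segment. The argument also gives
their bounds for the half-plane and for antisymmetric functions, with smaller
constants, and it determines the optimal order of $C$ as the flux approaches an
integer.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Let $N(H)$ denote the number of negative eigenvalues of a self-adjoint operator
$H$, counted with multiplicity. For $d\ge3$ and $V\ge0$, the
Cwikel--Lieb--Rozenblum (CLR) inequality \cite{Cw,L,R} reads
\[
N(-\Delta-V)\le C_d\int_{\R^d}V(x)^{d/2}\dd x .
\]
It fails for $d=1,2$, where arbitrarily weak potentials bind. On the half-line
with a Dirichlet condition, Calogero \cite{C} recovered it, with constant
$2/\pi$, for non-increasing potentials. Laptev, Read and Schimmer \cite{LRS}
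found three analogues of his result in two dimensions, and the purpose of this
note is to prove them in a simpler way. The first concerns the half-plane
$\R^2_+=\{(x_1,x_2):x_1>0\}$.

\begin{theorem}\label{th:half}
Let $0\le V\in L^1(\R^2_+)$ be non-increasing in $x_1$. Then the operator
$-\Delta-V$ on $\R^2_+$ with Dirichlet boundary condition satisfies
\[
N(-\Delta-V)\le\frac72\int_{\R^2_+}V(x)\dd x .
\]
\end{theorem}

On the whole plane, a magnetic flux can take the place of the boundary
condition. For real $\psi\in L^1(\Sph^1)$ let
\[
H_A=(-\ii\nabla+A)^2,\qquad
A(r,\varphi)=\frac{\psi(\varphi)}{r}(\sin\varphi,-\cos\varphi),
\]
be the Aharonov--Bohm operator in its Friedrichs realisation. Put
\[
\Psi=\frac1{2\pi}\int_{\Sph^1}\psi(\varphi)\dd\varphi,\qquad
\delta=\min_{k\in\Z}|\Psi-k| .
\]
For $\delta>0$ this operator obeys a Hardy inequality \cite{LW2}. Balinsky,
Evans and Lewis \cite{BEL} used this to bound $N(H_A-V)$ by a multiple of
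$\int_0^\infty\sup_\varphi V(r,\varphi)\,r\dd r$. The main theorem of
\cite{LRS}, stated here with an explicit constant, replaces the supremum by an
integral when $V$ is monotone.

\begin{theorem}\label{th:AB}
Let $0\le V\in L^1(\R^2)$ be such that $r\mapsto V(r,\varphi)$ is
non-increasing for every $\varphi$. If $\Psi\notin\Z$, then
\[
N(H_A-V)\le C_\Psi\int_{\R^2}V(x)\dd x,\qquad C_\Psi=7+\frac{7}{4\delta^2}.
\]
\end{theorem}

A few more lines (Remark \ref{re:flux}) show that the best constant lies between
$(4\pi\delta(1+\delta))^{-1}$ and $28+3/(\pi\delta)$. Its exact order is thus
$\delta^{-1}$.

The third result concerns the Laplacian $H_{\mathrm{as}}$ on those
$u\in L^2(\R^2)$ for which $u(x_1,x_2)=-u(x_2,x_1)$.

\begin{theorem}\label{th:as}
Let $V$ be as in Theorem \ref{th:AB}. Then
\[
N(H_{\mathrm{as}}-V)\le\frac72\int_{\R^2}V(x)\dd x .
\]
\end{theorem}

The constants given for Theorems \ref{th:half} and \ref{th:as} in the arXiv
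version of \cite{LRS} are $4.32$ and $5.43$. For general integrable $V$ the
bounds are false \cite{BEL,LRS}. Estimates without monotonicity involve Orlicz
or weighted norms, see \cite{Sol,Sh,GN}. Frank, Laptev and Read \cite{FLR}
obtained weighted bounds for $H_A$ with the optimal dependence on the flux;
these are superlinear in $V$.

The only earlier proof of the three theorems known to us is that of \cite{LRS}.
It uses the lifting argument of \cite{LW1} and a Calogero bound for
operator-valued potentials, obtained by Neumann bracketing. It also needs a
Lieb--Thirring inequality at the critical exponent $1/2$. For Theorem
\ref{th:AB} this is an inequality on the circle, proved by a second bracketing
that builds on \cite{W}. We use none of these tools, and we do not reprove these
auxiliary results. Instead we show that
\begin{equation}\label{eq:FK}
\int V|u|\dd x\le\sqrt{K\,q(u)}\int_{\{u\ne0\}}V\dd x ,
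\end{equation}
where $q(u)$ is the kinetic energy and $K$ does not depend on $V$. For $V=1$ and
$A=0$ this is Saint-Venant's inequality, the $L^1$ form of the Faber--Krahn
inequality. The point is that \eqref{eq:FK}, unlike the number of eigenvalues,
is \emph{linear in $V$}. A monotone potential is a superposition of line
segments, and for a single segment \eqref{eq:FK} follows from an integration by
parts. A truncation argument then turns \eqref{eq:FK} into the bound
$N\le6K\int V$.

This last step is a version of a known principle. The use of $V\dd x$ as the
reference measure in CLR bounds is due to Li and Yau \cite{LY}. Grigor'yan
\cite{G} and Grigor'yan and Yau \cite{GY} showed that Faber--Krahn inequalities
control all higher eigenvalues. Our proof of the step combines P.~Li's device of
maximising a sum of squares of eigenfunctions \cite{Li} with the level set method
of Stampacchia \cite{St} and Talenti \cite{T}. What is new, as far as we know,
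is \eqref{eq:FK} for monotone potentials and its proof by superposition.

Section \ref{sec:FK} contains the eigenvalue bound and the inequality on a line.
The three theorems are deduced in Sections \ref{sec:half}, \ref{sec:AB} and
\ref{sec:as}.

\section{Faber--Krahn type inequalities and negative eigenvalues}\label{sec:FK}

Let $\Omega$ be an open half-plane or $\R^2\setminus\{0\}$, and let $A$ be a
smooth real vector field on $\Omega$. We write
\[
D=-\ii\nabla+A,\qquad q(u)=\int_\Omega|Du|^2\dd x ,
\]
and $\Lip(\Omega)$ for the Lipschitz functions with compact support in $\Omega$,
extended by zero. Where $u\neq0$ we have locally $u=\rho\e^{\ii\theta}$ with
$\rho=|u|$, and
\begin{equation}\label{eq:polar}
Du=\e^{\ii\theta}\bigl(-\ii\nabla\rho+\rho(\nabla\theta+A)\bigr).
\end{equation}
This gives the diamagnetic inequality $|\nabla|u||\le|Du|$. Let $n(V)$ be the
supremum of the dimensions of subspaces of $C_0^\infty(\Omega)$ on which the
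form $q(u)-\int V|u|^2\dd x$ is negative definite.

\begin{proposition}\label{prop:count}
Let $V\ge0$ be bounded and integrable, and let $K>0$. If \eqref{eq:FK} holds for
all $u\in\Lip(\Omega)$, then
\[
n(V)\le6K\int_\Omega V\dd x .
\]
\end{proposition}

\begin{proof}
Take a subspace of finite dimension $n\ge1$ on which the form is negative
definite. Its elements are supported in a disc or annulus $\omega\Subset\Omega$.
On $H^1_0(\omega)$ the norm $\sqrt q$ is equivalent to the usual one and the
form $\int V|u|^2\dd x$ is compact. By the min-max principle there are
$\phi_1,\dots,\phi_n\in H^1_0(\omega)$ with
\[
D^2\phi_j=\lambda_jV\phi_j,\qquad 0<\lambda_j<1,\qquad
\int V\overline{\phi_i}\phi_j\dd x=\delta_{ij}.
\]
Since $V$ is bounded, elliptic regularity \cite[Theorem 9.15]{GT} gives
$\phi_j\in W^{2,4}(\omega)\subset C^1(\overline\omega)$. Let $M$ be the maximum
of $\sum_j|\phi_j|^2$, attained at $x_0$. Then $n\le M\int V\dd x$, so it
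suffices to show that $M\le6K$. Put
\[
u=\frac1M\sum_{j=1}^n\overline{\phi_j(x_0)}\,\phi_j,\qquad
f=\frac1M\sum_{j=1}^n\lambda_j\overline{\phi_j(x_0)}\,\phi_j .
\]
Then $D^2u=Vf$, $u(x_0)=1$ and $\int V|u|^2\dd x=1/M$. By the Cauchy--Schwarz
inequality, $|u|\le1$ and $|f|\le1$.

For $0<t<1$ define
\[
h_t=\Bigl(1-\frac{t}{|u|}\Bigr)_+u\in\Lip(\omega),\qquad
F(t)=\int V|h_t|\dd x=\int V(|u|-t)_+\dd x .
\]
On $\{|u|>t\}$ the function $h_t$ has the same phase as $u$ and a smaller modulus
with the same gradient. Hence \eqref{eq:polar} gives
$|Dh_t|^2\le\re(\overline{Dh_t}\cdot Du)$ there, while $Dh_t=0$ almost
everywhere else. Testing the equation for $u$ with $h_t\not\equiv0$, we obtain
\[
0<q(h_t)\le\re\int V\overline{h_t}f\dd x\le F(t).
\]
The function $F$ is Lipschitz, and $-F'(t)=\int_{\{h_t\ne0\}}V\dd x$ for almost
every $t$. Thus \eqref{eq:FK} applied to $h_t$ yields $F\le-\sqrt{KF}\,F'$, that
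is, $-(\sqrt F)'\ge1/(2\sqrt K)$. Integrating from $t$ to $1$ gives
$F(t)\ge(1-t)^2/(4K)$, and therefore
\[
\frac1M=\int V|u|^2\dd x=2\int_0^1F(t)\dd t\ge\frac1{6K}.\qedhere
\]
\end{proof}

Next we prove \eqref{eq:FK} for a potential carried by a half-line. This is the
only place where monotonicity enters.

\begin{lemma}\label{lem:line}
Let $0\le w\in\Lip(\R^2)$ satisfy $w(s,0)=0$ for $s\le0$, and let $v\ge0$ be
bounded and non-increasing on $(0,\infty)$. Then
\[
\int_0^\infty v(s)\,w(s,0)\dd s\le
\sqrt{\frac7{12}}\;\|\nabla w\|_{L^2(\R^2)}\int_{\{s:\,w(s,0)>0\}}v(s)\dd s .
\]
\end{lemma}

\begin{proof}
Both sides are linear in $v=\int_0^\infty1_{\{v>\tau\}}\dd\tau$, so we may take
$v=1_{(0,R)}$, with $R<\infty$ because $w$ has compact support. Let
$E=\{s<R:w(s,0)>0\}$, which we may assume is not empty. Dilations preserve
$\|\nabla w\|_2$, so we may also assume that $|E|=1$. Define
\[
g(s)=\int_{E\cap(s,\infty)}\e^{-|(s,\sigma)\setminus E|}\dd\sigma .
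\]
This Lipschitz function vanishes on $[R,\infty)$, decays exponentially at
$-\infty$, and satisfies almost everywhere
\[
g'=-1\ \text{ on }E,\qquad g'=g\ \text{ on }E^c=\R\setminus E .
\]
From $\int_\R gg'\dd s=0$ we get $\int_{E^c}g^2\dd s=\int_Eg\dd s$. Also
$0\le g(s)\le m(s):=|E\cap(s,\infty)|$, and $m'=-1_E$. Hence
\[
\int_\R(g^2+g'^2)\dd s=\int_E(1+g)^2\dd s\le\int_0^1(1+m)^2\dd m=\frac73 .
\]
The function $G(x)=g(x_1)\e^{-|x_2|}$ therefore has $\|\nabla G\|_2^2\le7/3$.

At each point $s\in E^c$, either $w(s,0)=0$ or $s\ge R$. It follows that
$\int_Ew(s,0)\dd s=-\int_\R g'(s)w(s,0)\dd s$. Integrating by parts in the upper
and in the lower half-plane, we find
\[
2\int_Ew(s,0)\dd s
=\int_{\R^2}\sgn(x_2)\,(\partial_1G\,\partial_2w-\partial_2G\,\partial_1w)\dd x
\le\sqrt{\frac73}\,\|\nabla w\|_2 .\qedhere
\]
\end{proof}

\begin{remark}[Unbounded potentials and definition of the operators]\label{re:def}
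In each of the three settings it is enough to prove $n(V)\le C\int V\dd x$ for
bounded $V$. Indeed, the monotonicity hypotheses pass to $\min(V,\ell)$ and to
$(V-\ell)_+$. If the form is negative definite on a finite-dimensional subspace,
it remains so when $V$ is replaced by $\min(V,\ell)$ with $\ell$ large. The
bound thus extends to unbounded $V$.

Given $\varepsilon>0$, now choose $\ell$ with $C\int(V-\ell)_+\dd x<\varepsilon$.
Then $n(\varepsilon^{-1}(V-\ell)_+)=0$, and so
\[
\int V|u|^2\dd x\le\varepsilon\,q(u)+\ell\,\|u\|_2^2,\qquad
u\in C_0^\infty(\Omega).
\]
Consequently $q(u)-\int V|u|^2\dd x$ is semibounded and closable, and its closure
has the same domain as that of $q$. This defines $D^2-V$, and the variational
principle gives $N(D^2-V)=n(V)$.
\end{remark}

\section{Proof of Theorem \ref{th:half}}\label{sec:half}

Take $\Omega=\R^2_+$ and $A=0$, and let $V$ be bounded. For $u\in\Lip(\Omega)$
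and $y\in\R$, apply Lemma \ref{lem:line} to $w(x)=|u(x_1,x_2+y)|$ and
$v=V(\cdot,y)$. Integration over $y$ gives \eqref{eq:FK} with $K=7/12$. The
theorem follows from Proposition \ref{prop:count} and Remark \ref{re:def}. \qed

\section{Proof of Theorem \ref{th:AB}}\label{sec:AB}

The gauge factor $\exp(\ii\int_0^\varphi(\psi-\Psi))$ commutes with $V$ and
reduces $H_A$ to the case of constant $\psi=\Psi$. Thus
$\Omega=\R^2\setminus\{0\}$ and
\[
q(u)=\int_{\R^2}\Bigl(|\partial_ru|^2
+\frac{|(\ii\partial_\varphi+\Psi)u|^2}{r^2}\Bigr)\dd x .
\]
Expanding in a Fourier series on each circle gives the Hardy inequality of
\cite{LW2},
\begin{equation}\label{eq:Hardy}
\int_{\R^2}\Bigl(|\partial_ru|^2+\delta^2\frac{|u|^2}{|x|^2}\Bigr)\dd x\le q(u).
\end{equation}
The substitution $s=r^2$ carries Lemma \ref{lem:line} over to rays.

\begin{lemma}\label{lem:ray}
Let $V\ge0$ be bounded and non-increasing along rays, and let
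$0\le w\in\Lip(\R^2\setminus\{0\})$. Then
\[
\int_{\R^2}Vw\dd x\le
\left(\frac76\int_{\R^2}\Bigl(|\nabla w|^2+\frac{w^2}{4|x|^2}\Bigr)\dd x\right)^{1/2}
\int_{\{w>0\}}V\dd x .
\]
\end{lemma}

\begin{proof}
Fix a direction $\varphi_0$ and define, in polar coordinates $(s,\varphi)$ with
$|\varphi|\le\pi$,
\[
\widetilde w(s,\varphi)=\cos(\varphi/2)\,w(\sqrt s,\varphi_0+\varphi).
\]
This function belongs to $\Lip(\R^2)$ and vanishes on the negative half-axis.
With $s=r^2$ we have $|s\partial_s\widetilde w|\le\frac12|r\partial_rw|$, and
the Cauchy--Schwarz inequality gives
$|\partial_\varphi\widetilde w|^2\le|\partial_\varphi w|^2+w^2/4$. Since
$\mathrm ds/s=2\dd r/r$,
\[
\|\nabla\widetilde w\|_2^2
=\iint\bigl(|s\partial_s\widetilde w|^2+|\partial_\varphi\widetilde w|^2\bigr)
\frac{\mathrm ds}{s}\dd\varphi
\le2\int_{\R^2}\Bigl(|\nabla w|^2+\frac{w^2}{4|x|^2}\Bigr)\dd x .
\]
Now apply Lemma \ref{lem:line} to $\widetilde w$ and $v(s)=V(\sqrt s,\varphi_0)$,
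substitute $\mathrm ds=2r\dd r$ on both sides, and integrate over $\varphi_0$.
\end{proof}

For $u\in\Lip(\Omega)$ we take $w=|u|$. By the diamagnetic inequality and
\eqref{eq:Hardy}, Lemma \ref{lem:ray} gives \eqref{eq:FK} with
\[
K=\frac76\Bigl(1+\frac1{4\delta^2}\Bigr).
\]
Proposition \ref{prop:count} and Remark \ref{re:def} complete the proof of
Theorem \ref{th:AB}. \qed

\begin{remark}[Dependence on the flux]\label{re:flux}
Let $u\in\Lip(\Omega)$. Integrating $\partial_r|u|^2$ from $0$ and from $\infty$
and using \eqref{eq:Hardy}, we find for every $r_0>0$ that
\[
\int_{-\pi}^\pi|u(r_0,\varphi)|^2\dd\varphi
\le\int_{\R^2}\frac{|u|}{|x|}\,|\partial_ru|\dd x\le\frac{q(u)}{2\delta}.
\]
With $\kappa=\sqrt{q(u)/(4\pi\delta)}$, the function $w=(|u|-\kappa)_+$
therefore has a zero on every circle around the origin. On each such circle
$\int w^2\dd\varphi\le4\int|\partial_\varphi w|^2\dd\varphi$, so the first
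integral on the right in Lemma \ref{lem:ray} is at most $2q(u)$. Since
$|u|\le w+\kappa1_{\{u\ne0\}}$, we obtain \eqref{eq:FK} with
$\sqrt K=\sqrt{7/3}+(4\pi\delta)^{-1/2}$. Theorem \ref{th:AB} thus also holds
with
\[
C_\Psi=28+\frac{3}{\pi\delta}.
\]

Conversely, let $V=\lambda1_{\{|x|<1\}}$ and
$u=\e^{\ii k\varphi}\min(r^\delta,r^{-\delta})$, where $k\in\Z$ and
$|k-\Psi|=\delta$. Then $q(u)=4\pi\delta$ and
$\int V|u|^2\dd x=(1+\delta)^{-1}\int V\dd x$. Both values are recovered in the
limit when $u$ is cut off to $|\ln r|\le L$ with $L\to\infty$, because $u$
decays exponentially in $|\ln r|$. Hence there is a negative eigenvalue once
$\int V\dd x>4\pi\delta(1+\delta)$, and every admissible constant is at least
$(4\pi\delta(1+\delta))^{-1}$.
\end{remark}

\section{Proof of Theorem \ref{th:as}}\label{sec:as}

Restriction to $\Omega=\{x_1>x_2\}$ identifies $H_{\mathrm{as}}-V$, in the sense
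of quadratic forms, with the Dirichlet operator $-\Delta-\widetilde V$ on
$\Omega$, where
\[
\widetilde V(x)=\tfrac12\bigl(V(x_1,x_2)+V(x_2,x_1)\bigr).
\]
This potential is again non-increasing along rays, and we may assume that it is
bounded. If $u\in\Lip(\Omega)$ and the ray $\varphi=\varphi_0$ lies in $\Omega$,
then $w=|u|$ already vanishes on the opposite ray. In the proof of Lemma
\ref{lem:ray} we can therefore omit the factor $\cos(\varphi/2)$, and with it
the term $w^2/(4|x|^2)$. This gives \eqref{eq:FK} for $\widetilde V$ with
$K=7/6$. By Proposition \ref{prop:count} and Remark \ref{re:def},
\[
N(H_{\mathrm{as}}-V)\le7\int_\Omega\widetilde V\dd x=\frac72\int_{\R^2}V\dd x ,
\]
as claimed. \qed

\end{document}
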